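\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\bI{\mathbb{I}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\FDR{\mathrm{FDR}}
\def\FDP{\mathrm{FDP}}
\def\TPP{\mathrm{TPP}}
\def\var{\mathrm{Var}}
\def\bPhi{\bar\Phi}
\def\proof{\noindent{\bf Proof.}\ }
\def\qed{\hfill$\Box$\medskip}
\def\remark#1{\medskip\noindent{\bf Remark #1\ }}

\begin{document}

\title{\bf False Discovery Rate Control in Large-Scale $t$-tests under Skewness and Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study false discovery rate (FDR) control when $p$ means are tested from $n$ observations. The RESS procedure of Zou, Ren, Guo and Li controls the FDR asymptotically if $\log p=o(n^{1/3})$, and bootstrap calibration does so if $\log p=o(n^{1/2})$. Both need weak dependence and a diverging number of strong signals. We propose two procedures that check signs on small held-out blocks. The first attains the nominal level throughout $\log p=o(n)$ under arbitrary dependence. The second has FDR at most the nominal level, with no remainder term, for every $p$, every mean vector and every dependence structure, once $n$ exceeds a constant determined by the third moments. For $\log p$ up to a constant multiple of $n$, it is asymptotically as powerful as the best diverging threshold for the full-sample $t$ statistics, chosen with knowledge of the true nulls, up to an arbitrarily small shift. We also settle the conjectured extension of RESS to $\log p=o(n^{1/2})$. It is false for the raw procedure, which fails already at $\log p\asymp n^{1/3}$, and true for the refined one when there are polynomially many strong signals.

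\medskip\noindent{\bf Keywords}: Arbitrary dependence; Data splitting; Moderate deviations; Multiple comparisons; Oracle inequality; Skewness
\end{abstract}

\section{Introduction}

Suppose that $(X_{i1},\ldots,X_{ip})^\top$, $1\le i\le n$, are independent copies of a vector $(X_1,\ldots,X_p)^\top$ with means $\mu_j$ and variances $\sigma_j^2\in(0,\infty)$. We wish to test
\[
\mathbb{H}_{0j}:\mu_j=0\quad\mbox{against}\quad \mathbb{H}_{1j}:\mu_j\ne0,\qquad 1\le j\le p,
\]
with false discovery rate (FDR) at most $\alpha\in(0,1)$. The method of Benjamini and Hochberg (1995) and its correction for dependence by Benjamini and Yekutieli (2001) need $p$-values that are accurate at levels of order $1/p$. For skewed populations these are not available, and this limits the size of $p$.

The limits of the usual calibrations are well understood; see Fan, Hall and Yao (2007) and Delaigle, Hall and Jin (2011). Liu and Shao (2014) showed that normal calibration controls the FDR if $\log p=o(n^{1/3})$ and can fail beyond that. Their regularized bootstrap reaches $\log p=o(n^{1/2})$ under sixth moments and weak dependence. To our knowledge this is the widest range in which the nominal level is known to be attained for skewed populations.

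Zou, Ren, Guo and Li (2020) introduced Reflection via Sample Splitting (RESS), which compares the two tails of the products of $t$ statistics from two half samples. Their main theorem assumes independent coordinates, bounded fourth moments, $\log p=o(n^{1/3})$, and a number $\beta_p\to\infty$ of strong signals. It bounds the false discovery proportion (FDP) by
\begin{equation}\label{zou}
\FDP\le\alpha+O_p\Big\{\sqrt{\max(\log p,\log n)/n}+n^{-1}(\log p)^3\max_j\kappa_j^2+\beta_p^{-1/2}\Big\},
\end{equation}
where $\kappa_j$ is the skewness of $X_j$. They also treat sparse dependence and a refined procedure, and conjecture an extension to $\log p=o(n^{1/2})$. Related splitting methods (Du et al., 2023; Dai et al., 2023) restrict the dependence as well. Indeed, Zhang (2026) showed that thresholds based on two tail counts can fail badly under dependence. Dobriban (2026) showed that the Benjamini--Hochberg method can exceed its level for correlated two-sided Gaussian tests.

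In this paper we rank the hypotheses on most of the sample and examine only signs on the rest. The sign of a block sum is governed by the centre of its distribution, so no tail approximation is needed. The blocks are independent, so no independence between coordinates is needed. We prove the following.
\begin{itemize}
\item[(a)] A block reflection procedure improves (\ref{zou}) to $\alpha+O_p(n^{-1/2}+\beta_p^{-1/2})$, under third moments and $\log p=o(n)$. With a growing number of blocks, its FDP converges to $\alpha$ in the same range under arbitrary dependence (Theorem~\ref{thm1}).
\item[(b)] A multiscale version has $\FDR\le\alpha$ in finite samples with no condition on $p$, the means or the dependence. Its power satisfies an oracle inequality (Theorem~\ref{thm2}, our main result).
\item[(c)] RESS itself cannot achieve this. Its exponent $1/3$ is sharp, while the refined RESS reaches the conjectured exponent $1/2$ if signals are numerous (Theorem~\ref{thm3}).
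\end{itemize}

Section 2 describes the procedures and their properties. Section 3 treats RESS, and Section 4 lists what remains open. All proofs are in the Appendix.

Notations. The sets of true nulls and alternatives are $\I_0$ and $\I_1$, of sizes $p_0$ and $p_1$. For a rejection set $\cR$, $\FDP=|\cR\cap\I_0|/(|\cR|\vee1)$, $\FDR=\E(\FDP)$ and $\TPP=|\cR\cap\I_1|/p_1$. Put $\theta_j=\mu_j/\sigma_j$, $Y_j=(X_j-\mu_j)/\sigma_j$, and define $Y_{ij}$ likewise. For a set $\D$ of observations let
\[
S_j(\D)=\sum_{i\in\D}X_{ij},\qquad Q_j(\D)=\Big(\sum_{i\in\D}X_{ij}^2\Big)^{1/2},\qquad U_j(\D)=\frac{S_j(\D)}{Q_j(\D)},
\]
with $0/0=0$. We omit $\D$ for the full sample. Then $|U_j|\le\sqrt n$ and the $t$ statistic is $U_j\{(n-1)/(n-U_j^2)\}^{1/2}$, so thresholding $|U_j|$ is the same as thresholding the absolute $t$ statistics. The standard normal density and upper tail are $\phi$ and $\bPhi$.

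\section{Two FDR Control Procedures and their Theoretical Properties}

\subsection{Block reflection}

Choose integers $K,m\ge1$ with $Km\le n/2$. Split off disjoint blocks $\D_1,\ldots,\D_K$ of size $m$, and let $\D_0$ consist of the other $n_0=n-Km$ observations. Let $d_j\in\{-1,1\}$ be the sign of $S_j(\D_0)$, with $d_j=1$ at zero. Say that block $b$ {\it confirms} $j$ if $d_jS_j(\D_b)>0$. A null is confirmed by about half of the blocks and a strong signal by nearly all of them. Hence
\[
v_j=\frac2K\,\#\{b:\ \mbox{block $b$ does not confirm }j\}
\]
estimates the indicator that $j$ is null. Let $B_k$ hold the $k$ indices with the largest $|U_j(\D_0)|$, ties being broken by index. The {\it block reflection} (BR) procedure rejects $B_{\hat k}$, where
\begin{equation}\label{khat}
\hat k=\max\Big\{0\le k\le p:\ \sum_{j\in B_k}v_j\le\alpha k\Big\}.
\end{equation}

\remark 1 Counting reversed signs goes back to Barber and Cand\`es (2015) and is the basis of RESS. For $K=1$, rule (\ref{khat}) is essentially the sign disagreement rule of Loper and Regier (2024), whose guarantees use independent groups of coordinates. Here the independence comes from many small blocks of observations.

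\subsection{Theoretical results}

\subsubsection{Attaining the nominal level}

\begin{assu}\label{mom}
(Moments) (i) For a fixed function $\psi$ with $\psi(M)\to0$ as $M\to\infty$, $\max_j\E\{Y_j^2\bI(|Y_j|>M)\}\le\psi(M)$. (ii) For a constant $\rho$, $\max_j\E|Y_j|^3\le\rho$.
\end{assu}
Part (ii) implies part (i), and both are weaker than bounded fourth moments. Asymmetry affects validity only through
\[
\Delta_m=\max_{j\in\I_0}\max_{s=\pm1}\Big|\Pr\Big(s\sum_{i=1}^mX_{ij}>0\Big)-\frac12\Big|.
\]
Under (i), Lindeberg's theorem bounds $\Delta_m$ by a null sequence depending only on $\psi$. Under (ii), $\Delta_m\le\rho/(2\sqrt m)$, because the Berry--Esseen constant for identically distributed summands is below $1/2$ (Korolev and Shevtsova, 2012).

\begin{pro}\label{pro1}
For any $n$, $p$ and joint distribution, the BR procedure satisfies
\[
\E(\FDP-\alpha)_+\le2\Delta_m+\sqrt{8K^{-1}\log(2\log_2p+4)}.
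\]
If the null coordinates are independent, then also, for $x>0$ and integers $b\ge1$,
\[
\Pr(\FDP>\alpha+2\Delta_m+x,\ \hat k\ge b)\le 2/(Kbx^2).
\]
\end{pro}

Thus $\limsup\FDR\le\alpha$ under Assumption \ref{mom}(i) whenever $m\to\infty$ and $K/\log\log p\to\infty$. A signal condition is needed only to obtain a better rate and to show that the level is used in full.

\begin{assu}\label{sig}
(Signals) For some constant $a>\sqrt2$, $\beta_p=\#\{j:|\theta_j|\ge a\sqrt{\log p/n_0}\}\to\infty$.
\end{assu}

\begin{thm}\label{thm1}
Suppose that Assumptions \ref{mom}(i) and \ref{sig} hold, $\log p=o(n)$ and $m\log p/n\to\infty$. Then the BR procedure has $\hat k\ge\{1-o_p(1)\}\beta_p$, and the following hold.
\begin{itemize}
\item[(i)] If the null coordinates are independent and Assumption \ref{mom}(ii) holds, then
\[
\FDP\le\alpha+O_p\{m^{-1/2}+(K\beta_p)^{-1/2}\}.
\]
\item[(ii)] Let the dependence be arbitrary. If $K/\log\log p\to\infty$, $\liminf p_0/p>\alpha$ and $\sum_{j\in\I_1}\min\{1,(m\theta_j^2)^{-1}\}=o(\beta_p)$, then $\FDP\to\alpha$ in probability and $\FDR\to\alpha$.
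\end{itemize}
\end{thm}

With $K=1$, $m=n/2$ and $a=3$, Assumption \ref{sig} is the signal condition behind (\ref{zou}). Part (i) then removes the $(\log p)^3/n$ term and the logarithm from that bound. In part (ii), the sum condition holds if $p_1/\beta_p\to1$. One may take $m=\lceil n(\log p)^{-2/3}\rceil$ and $K=\lceil(\log p)^{1/3}\rceil$, so that a vanishing fraction of the sample is held out.

\subsubsection{A multiscale procedure}

The BR procedure has a remainder term, and its block size is tuned to one signal strength. Both drawbacks disappear if the blocks shrink as the threshold grows and all of them must confirm a discovery.

\medskip\noindent{\it Multiscale Block Reflection (MBR)}
\begin{itemize}
\item {\it Step 1:} For each $r\in\{2,4,8,\ldots\}$ with $r\le\sqrt n$, put $m_r=\lceil nr^{-4/3}\rceil$ and $K_r=\lceil4\log(r^4/\alpha)\rceil$. Discard $r$ if $K_rm_r>n/2$. Otherwise cut the last $K_rm_r$ observations into $K_r$ blocks of size $m_r$, and call the remaining observations $\D_0^r$.
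\item {\it Step 2:} For $t\in\cT_r=\{r+i/r:0\le i<r^2\}$, let $\cB_t=\{j:|U_j(\D_0^r)|\ge t\}$. Let $\cC_t$ consist of the members of $\cB_t$ that all $K_r$ blocks confirm, with $d_j$ taken from $\D_0^r$.
\item {\it Step 3:} Reject the union $\cR$ of all sets $\cC_t$, $t\in\cT_r$, for which $|\cC_t|\ge|\cB_t|/r$.
\end{itemize}

The procedure has no input other than $\alpha$. Step 2 is a form of screening and cleaning (Wasserman and Roeder, 2009). The division of $\alpha$ among many lists is in the spirit of the e-value averaging of Ren and Barber (2024).

We measure power against an oracle that sees the full-sample statistics and knows $\I_0$. Given $A\ge1$ and $\omega\ge2$, let $t^\circ$ be the $(\lfloor Ap_1\rfloor+1)$th largest of $\{|U_j|:j\in\I_0\}$, or $0$ if there are fewer nulls. Put $t^*=t^\circ\vee\omega$. Any threshold $t\ge\omega$ whose FDP is at most $A/(1+A)$ admits at most $Ap_1$ nulls, and therefore satisfies $t\ge t^*$.

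\begin{thm}\label{thm2}
Let $p$, the means and the dependence between coordinates be arbitrary.
\begin{itemize}
\item[(i)] If $\Delta_m\le1/4$ for all $m\ge n^{1/3}$, then the MBR procedure satisfies $\FDR\le\alpha$. This applies for all $n\ge(2\rho)^6$ under Assumption \ref{mom}(ii), and for all $n$ above a constant depending on $\psi$ under Assumption \ref{mom}(i).
\item[(ii)] Suppose that Assumption \ref{mom}(i) holds and $p_1\ge1$. For $\delta\in(0,1]$ let $G=\{j\in\I_1:|U_j|\ge t^*+\delta\}$. Then
\[
\E|G\setminus\cR|/p_1\le C\omega^{-1/3}\log(\omega/\alpha)+pe^{-cn},
\]
where $C$ depends only on $(A,\delta)$ and $c>0$ only on $\psi$.
\end{itemize}
\end{thm}

Some link between $n$ and the class of populations is unavoidable in part (i), by Bahadur and Savage (1956). Part (ii) is informative up to $\log p=cn/2$. It also allows $\alpha=1/\omega\to0$, so the FDR may vanish at no first-order cost in power. Write $\FDP(t)$ and $\TPP(t)$ for the rule that rejects when $|U_j|\ge t$.

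\begin{coro}\label{coro1}
Suppose that Assumption \ref{mom}(i) holds, $\log p=o(n)$, $p_1\ge1$ and $\alpha$ is fixed.
\begin{itemize}
\item[(i)] For any $\alpha'<1$, $\delta>0$ and $\omega_n\to\infty$, with $\sup\emptyset=0$,
\[
\TPP_{\rm MBR}\ge\sup\{\TPP(t+\delta):t\ge\omega_n,\ \FDP(t)\le\alpha'\}-o_p(1).
\]
\item[(ii)] If the nulls are independent of the alternatives and $\max_j\E Y_j^4$ is bounded, then (i) holds with $\delta=0$.
\item[(iii)] If $p_1=o(p)$ and $\min_{j\in\I_1}|\theta_j|\ge(1+\epsilon)\sqrt{2\log(p/p_1)/n}$ for some $\epsilon>0$, then $\TPP_{\rm MBR}\to1$ in probability.
\end{itemize}
\end{coro}

\remark 2 The benchmark in (i) covers any common threshold for the $t$ statistics, however calibrated, that diverges and keeps the FDP away from one. It also covers the much lower thresholds that strong dependence can permit. The level $\sqrt{2\log(p/p_1)/n}$ in (iii) is the minimax boundary over all procedures, even for independent normal data with known variances (Abraham, Castillo and Roquain, 2024). So the constant there is optimal, and bounded effects cannot be recovered once $\log(p/p_1)/n\to\infty$.

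\section{The Range of Validity of RESS}

Let $n=2N$, and let $\bar X_{kj}$ and $s_{kj}^2$ be the sample mean and variance on half $k=1,2$. Zou et al.\ (2020) define
\[
W_j=\frac{N\bar X_{1j}\bar X_{2j}}{s_{1j}s_{2j}},\qquad \tilde W_j=\frac{N\bar X_{1j}\bar X_{2j}}{s_{1j}^2}.
\]
Put $R_\pm(t)=\#\{j:\pm W_j\ge t\}$, and define $\tilde R_\pm(t)$ in the same way from $\tilde W_j$. RESS rejects when $W_j\ge L$, where $L$ is the infimum of the $t>0$ with $R_-/(R_+\vee1)\le\alpha$. The refined RESS replaces this ratio by
\begin{equation}\label{ref}
F(t)=\frac{R_-}{R_+\vee1}\Big\{1-\frac49\cdot\frac{R_--R_+-\tilde R_-+\tilde R_+}{R_-\vee1}\Big\}.
\end{equation}
Their Remark 3 conjectures that their results persist for $\log p=o(n^{1/2})$, possibly under stronger conditions.

\begin{thm}\label{thm3}
Let the coordinates be independent, $p\to\infty$ and $\log p=o(n^{1/2})$.
\begin{itemize}
\item[(i)] Suppose that $N^{-1/3}\log p\to c\in(0,\infty]$, and that the $Y_j$ share a fixed, boundedly supported density with skewness $\kappa\ne0$. There are mean vectors with $p_1\to\infty$, $p_1=O(\log p)$ and all nonzero $\theta_j$ equal to a fixed constant, for which RESS has
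\[
\liminf\FDR\ge\min\{1,\ \alpha\cosh(2\kappa c^{3/2}/3)\}>\alpha.
\]
If $c=\infty$, then $\FDR\to1$ for both RESS and the refined RESS.
\item[(ii)] Suppose that $\max_j\E\exp(bY_j^2)$ is bounded for some $b>0$. Let $\beta_p=\#\{j:|\theta_j|\ge3\sqrt{\log p/N}\}$, and assume that $\beta_p\ge p^\eta$ for some $\eta>0$, $p_1/\beta_p\to1$ and $\limsup p_1/p<1$. Then the refined RESS satisfies $\FDP\le\alpha+o_p(1)$ and $\limsup\FDR\le\alpha$.
\end{itemize}
\end{thm}

By part (i), no tail condition can relax $\log p=o(n^{1/3})$ in Theorem 1 of Zou et al.\ (2020), even to $O(n^{1/3})$. By part (ii), the FDR control in their Theorem 2 does extend as conjectured, under its own hypotheses. Their correction was designed to cancel a single Taylor term. It works beyond that because all the higher terms err on the conservative side.

\section{Concluding Remarks}

Sign checks on held-out blocks remove the dimension, dependence and signal conditions from FDR control for means. Our results have three limitations. First, the oracle in Corollary \ref{coro1} must use a diverging threshold, so dense signals of size $O(n^{-1/2})$ are not covered. Second, we do not know whether some procedure attains $\delta=0$ under arbitrary dependence. Third, the constants in MBR were chosen for short proofs: at $\alpha=0.1$ every $r<64$ is discarded. Theorem \ref{thm2} therefore describes what is attainable in large problems. A practical version would need different tuning and a numerical study, which we have not carried out.

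\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section*{Appendix: Proofs}

All procedures are invariant under rescaling of a coordinate, so we take $\sigma_j=1$.

\subsection*{Appendix A: Lemmas}

Part (b) of the first lemma follows the truncation argument of Shao (1997). We give the proof because we need uniformity in $j$.

\begin{lemma}\label{lem1}
Suppose that Assumption \ref{mom}(i) holds. Let $|\D|=N$, $S=\sum_{i\in\D}Y_{ij}$ and $Q^2=\sum_{i\in\D}Y_{ij}^2$. Fix $\epsilon>0$, and let $x\to\infty$ with $x=o(\sqrt N)$. The following hold uniformly in $j$.
\begin{itemize}
\item[(a)] If $\psi(M)\le\eta$, then $\Pr\{Q^2<(1-2\eta)N\}\le\exp(-2\eta^2N/M^4)$.
\item[(b)] $\Pr\{|S|\ge(1+\epsilon)xQ\}=o(e^{-x^2/2})$.
\item[(c)] If $\sqrt N|\theta_j|\ge(1+\epsilon)x$, then $\Pr\{|U_j(\D)|\ge x\}\to1$.
\end{itemize}
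\end{lemma}

\proof (a) Apply Hoeffding's inequality to $Y_{ij}^2\bI(|Y_{ij}|\le M)$, whose mean is at least $1-\eta$.

(b) Fix $\eta\in(0,1/4)$ and let $M=\eta\sqrt N/x\to\infty$. The number $J$ of terms with $|Y_{ij}|>M$ has mean at most $N\psi(M)/M^2=o(x^2)$. Hence
\[
\Pr(J\ge\eta^2x^2)\le\{e\,\E J/(\eta^2x^2)\}^{\eta^2x^2}=o(e^{-x^2}).
\]
If $J<\eta^2x^2$, these terms contribute at most $\eta xQ$ to $|S|$, by Cauchy--Schwarz. The sum of the other terms has mean at most $N\psi(M)/M=o(x\sqrt N)$ in absolute value. By Bernstein's inequality, it deviates from its mean by more than $(1+\eta)x\sqrt N$ with probability at most $2e^{-(1+\eta)x^2/2}$. Together with (a), this gives $|S|\le xQ\{\eta+(1+2\eta)(1-2\eta)^{-1/2}\}$ outside an event of probability $o(e^{-x^2/2})$. Now take $\eta$ small.

(c) We have
\[
|U_j(\D)|\ge\frac{\sqrt N|\theta_j|-|S|/\sqrt N}{|\theta_j|+Q/\sqrt N},
\]
and the right side increases with $|\theta_j|$. Uniformly in $j$, $S/\sqrt N=O_p(1)$ and $Q/\sqrt N\to1$ in probability, the latter by uniform integrability. At $|\theta_j|=(1+\epsilon)x/\sqrt N$, the right side is therefore $\{1+\epsilon+o_p(1)\}x$. \qed

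The next two lemmas are used only for Theorem \ref{thm3}. Let $y\to\infty$ with $y=o(N^{1/4})$. Say that a variable $A$ has {\it tail index} $a$ if
\[
\Pr(sA>x)=\bPhi(x)\exp(-sax^3)\{1+o(1)\},\qquad s=\pm1,
\]
uniformly for $0\le x\le y$. Let $\bar Y$ and $\hat\sigma^2$ be the sample mean and variance of $N$ copies of a standardized variable $Y$ with skewness $\kappa$. We use two published results.
\begin{itemize}
\item $\sqrt N\bar Y/\hat\sigma$ has tail index $\kappa/(3\sqrt N)$, uniformly over laws with $\E Y^4\le B$ (Wang, 2005; Delaigle et al., 2011, Theorem 1).
\item $\sqrt N\bar Y$ has tail index $-\kappa/(6\sqrt N)$, uniformly over laws with $\E e^{b|Y|}\le B$. This is Cram\'er's theorem; see Saulis and Statulevi\v{c}ius (1991, Chapter 3).
\end{itemize}
The following lemma extends the range of Lemma S.3 of Zou et al.\ (2020), by their linearization.

\begin{lemma}\label{lem2}
$\sqrt N\bar Y/\hat\sigma^2$ has tail index $5\kappa/(6\sqrt N)$, uniformly over laws with $\E e^{bY^2}\le B$.
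\end{lemma}

\proof It suffices to treat $s=1$. Let $m_2=N^{-1}\sum_iY_i^2$. The event $\{|\bar Y|\le2y/\sqrt N,\ m_2\le2\}$ fails with probability at most $e^{-(2-o(1))y^2}$, which is negligible. On this event $\hat\sigma^2=m_2+O(y^2/N)$. So $\{\sqrt N\bar Y>x\hat\sigma^2\}$ lies between the two events
\[
\Big\{N^{-1/2}\sum_iY_i'>x(1\pm Cy^2/N)\Big\},\qquad Y_i'=Y_i-xN^{-1/2}(Y_i^2-1).
\]
The $Y_i'$ are centred and uniformly subexponential. Their variance is $1-2\kappa x/\sqrt N+O(y^2/N)$ and their skewness is $\kappa+O(y/\sqrt N)$. The standardized threshold is thus $z=x+\kappa x^2/\sqrt N+O(y^3/N)$. Since $\phi(u)/\bPhi(u)=u+O(1)$ for $u\ge0$, we have $\bPhi(z)\sim\bPhi(x)e^{-\kappa x^3/\sqrt N}$. Cram\'er's theorem supplies the further factor $e^{\kappa x^3/(6\sqrt N)}\{1+o(1)\}$. \qed

Let $q(t)=\Pr(Z_1Z_2\ge t)$ for independent standard normal $Z_1$ and $Z_2$.

\begin{lemma}\label{lem3}
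Let $A_1,A_2$ be independent with tail indices $a_1,a_2=O(N^{-1/2})$. Uniformly for $0\le t\le y^2/9$,
\[
\Pr(\pm A_1A_2\ge t)=q(t)\cosh\{(a_1\pm a_2)t^{3/2}\}\{1+o(1)\}.
\]
Moreover, $q(t)\sim e^{-t}/\sqrt{2\pi t}$ as $t\to\infty$.
\end{lemma}

\proof For bounded $t$ the first claim follows from weak convergence, so let $t\to\infty$ and $r=\sqrt t$. Fix signs $s_1,s_2$, and let $P$ be the probability that $s_1A_1>0$, $s_2A_2>0$ and $|A_1A_2|\ge t$. Put $G_i(x)=\bPhi(x)e^{-s_ia_ix^3}$. On $[r/3,3r]$ we have $-G_i'(x)\sim\phi(x)e^{-s_ia_ix^3}$.

The event that some $|A_i|>3r$ has probability $O(e^{-4t})$. Off this event, $|A_1A_2|\ge t$ forces both $|A_i|$ into $[r/3,3r]$. Replace $s_1A_1$, and then $s_2A_2$, by a variable whose tail on this interval is exactly $G_i$. Conditioning on the other factor shows that each replacement multiplies $P$ by $1+o(1)$ and adds $O(e^{-4t})$. Hence, up to $O(e^{-4t})$,
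\begin{align*}
P&\sim\int_{r/3}^{3r}G_2(t/x)\{-G_1'(x)\}\,dx\\
&\sim\frac{e^{-t}}{2\pi t}\int_{r/3}^{3r}x\exp\Big\{-\frac{(x-t/x)^2}2-s_1a_1x^3-s_2a_2\frac{t^3}{x^3}\Big\}dx.
\end{align*}
Put $x=r+u$. Then $x-t/x=u(1+r/x)$ is at least $|u|$ in absolute value and tends to $2u$ for fixed $u$. The cubic terms equal $-(s_1a_1+s_2a_2)r^3+o(1)|u|$, since $a_it\to0$. By dominated convergence,
\[
P\sim\frac{e^{-t}}{2\sqrt{2\pi t}}\exp\{-(s_1a_1+s_2a_2)t^{3/2}\}.
\]
Sum over the two relevant pairs of signs. The case $a_1=a_2=0$ gives the formula for $q$. \qed

\subsection*{Appendix B: Proof of Theorems}

\noindent{\bf Proof of Proposition \ref{pro1}.} Condition on $\D_0$. List the nulls in rank order as $j_1,j_2,\ldots$, and put $e_i=v_{j_i}-\E(v_{j_i}\mid\D_0)$ and $V_k=|B_k\cap\I_0|$. Every null has $|\E(v_j\mid\D_0)-1|\le2\Delta_m$, so
\begin{equation}\label{dec}
\Big|\sum_{j\in B_k\cap\I_0}v_j-V_k\Big|\le2\Delta_mV_k+\Big|\sum_{i\le V_k}e_i\Big|.
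\end{equation}
Since $v_j\ge0$, it follows from (\ref{khat}) that, when $\hat k\ge1$,
\begin{equation}\label{fdp}
\FDP\le\alpha+2\Delta_m+\hat k^{-1}\Big|\sum_{i\le V_{\hat k}}e_i\Big|.
\end{equation}
The last term is at most $H=\max_{1\le u\le p_0}u^{-1}|\sum_{i\le u}e_i|$. For $0\le l\le\lceil\log_2p_0\rceil$, let $H_l$ be the average of $|e_i|$ over $i\le\min(2^l,p_0)$. Then $H\le2\max_lH_l$.

The blocks are independent, so Hoeffding's lemma gives $\E(e^{\lambda|e_i|}\mid\D_0)\le2e^{\lambda^2/(2K)}$ for $\lambda>0$. By convexity the same bound holds for each $H_l$, whatever the dependence among the $e_i$. Therefore
\[
\E\max_lH_l\le\lambda^{-1}\log(2\log_2p+4)+\lambda/(2K).
\]
Optimizing over $\lambda$ gives $\E H\le\{8K^{-1}\log(2\log_2p+4)\}^{1/2}$, and the first claim follows.

If the nulls are independent, the $e_i$ are conditionally independent with variances at most $1/K$. On $\{\hat k\ge b\}$, the last term of (\ref{fdp}) is at most $\max_u|\sum_{i\le u}e_i|/(u\vee b)$. By the H\'ajek--R\'enyi inequality, this exceeds $x$ with probability at most $(Kx^2)^{-1}\sum_i(i\vee b)^{-2}\le2/(Kbx^2)$. \qed

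\noindent{\bf Proof of Theorem \ref{thm1}.} Choose $\sqrt2<a''<a'<a$. Put $t=a'\sqrt{\log p}$ and $k'=\#\{j:|U_j(\D_0)|\ge t\}$. Lemma \ref{lem1}(c) and Markov's inequality give $k'\ge\{1-o_p(1)\}\beta_p$. We show that $\hat k\ge k'$ with probability tending to one.

Let $S_j^Y$ and $Q_j^Y$ be the analogues of $S_j(\D_0)$ and $Q_j(\D_0)$ for the $Y_{ij}$. By Lemma \ref{lem1}(a,b), with probability tending to one, every $j$ satisfies
\[
|S_j^Y|\le a''\sqrt{\log p}\,Q_j^Y\quad\mbox{and}\quad Q_j^Y\ge\sqrt{n_0}/2.
\]
Let $j\in B_{k'}$. Since $Q_j(\D_0)\ge Q_j^Y-\sqrt{n_0}|\theta_j|$ and $t\le\sqrt{n_0}$,
\[
d_jS_j^Y\ge tQ_j(\D_0)-n_0d_j\theta_j\ge tQ_j^Y-n_0(|\theta_j|+d_j\theta_j).
\]
The two displays force $d_j\theta_j\ge\frac14(a'-a'')\sqrt{\log p/n_0}$. By Chebyshev's inequality, $\E(v_j\mid\D_0)\le2/(m\theta_j^2)\to0$ uniformly over $j\in B_{k'}$. Markov's inequality then gives $\sum_{j\in B_{k'}}v_j\le\alpha k'$, and hence $\hat k\ge k'$, with probability tending to one.

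Part (i) now follows from Proposition \ref{pro1} with $b=\lceil\beta_p/2\rceil$.

For part (ii), note that $m\to\infty$, so $\Delta_m\to0$. A block can fail to confirm $j\in\I_1$ only if its sum or the sum over $\D_0$ lacks the sign of $\theta_j$. This has probability at most $2/(m\theta_j^2)$. Hence $\sum_{j\in\I_1}v_j=o_p(\beta_p)$. Combining this with (\ref{dec}) and $\E H\to0$ yields
\[
\max_{k\ge\beta_p/2}\frac1k\Big|\sum_{j\in B_k}v_j-V_k\Big|=o_p(1).
\]
Taking $k=p$ shows that $\hat k<p$ with probability tending to one. Since $\hat k$ is maximal and $v_j\le2$, we then have $\alpha\hat k-2\le\sum_{j\in B_{\hat k}}v_j\le\alpha\hat k$. Thus $V_{\hat k}/\hat k\to\alpha$ in probability, and $\FDR\to\alpha$ by bounded convergence. \qed

\noindent{\bf Proof of Theorem \ref{thm2}.} (i) Every $r$ in use has $m_r\ge n^{1/3}$. Given $\D_0^r$, a null in $\cB_t$ therefore belongs to $\cC_t$ with probability at most $(3/4)^{K_r}\le\alpha r^{-4}$. The FDP of a union is at most the sum of the FDPs of its members. So Step 3 gives
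\[
\FDR\le\sum_r\sum_{t\in\cT_r}r\,\E\frac{|\cC_t\cap\I_0|}{|\cB_t|\vee1}\le\sum_rr^2\cdot r\cdot\alpha r^{-4}\le\alpha.
\]
The stated sufficient conditions follow from the bounds on $\Delta_m$ in Section 2.2.1.

(ii) Put $\varepsilon=\omega^{-1/3}\log(\omega/\alpha)$ and $k=\lfloor Ap_1\rfloor+1$. We may assume $\omega\le\sqrt n$, since otherwise $G$ is empty. By enlarging $C$, we may also assume that $\varepsilon$ is below a small constant depending on $\delta$. Below, $r$ runs over the powers of two in $(\omega/2,\sqrt n]$, and $\gamma_r=K_rm_r/n\le2K_rr^{-4/3}$. Summing over $r$ gives
\begin{equation}\label{sum}
\sum_r\big(r\gamma_r+\gamma_r^{1/2}+K_rr^{-2/3}\big)\le C\varepsilon.
\end{equation}
In particular, no such $r$ is discarded, $(2r+1)\gamma_r\le\delta/6$ and $2/\omega\le\delta/3$.

Let $\cE$ be the event that $\sum_{i\le\lceil n/2\rceil}Y_{ij}^2\ge n/8$ for all $j$. It is determined by each $\D_0^r$. Lemma \ref{lem1}(a) with $\eta=3/8$ gives $\Pr(\cE^c)\le pe^{-cn}$. For given $j$ and $r$, write $S_0,Q_0,U_0$ for the statistics on $\D_0^r$, and $S_1,Q_1$ for those on its complement.

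\medskip\noindent{\it The nulls.} Let $j\in\I_0\cap\cB_t$ with $t\in\cT_r$. Since $Q_0/Q_j\ge1-Q_1^2/(2Q_0^2)$ and $t<2r$,
\[
|U_j|\ge tQ_0/Q_j-|S_1|/Q_j\ge t-D_{jr},\qquad D_{jr}=rQ_1^2/Q_0^2+|S_1|/Q_0.
\]
On $\cE$, every null has $\E(D_{jr}\mid\D_0^r)\le8r\gamma_r+(8\gamma_r)^{1/2}$.

Suppose that $p_0\ge2k$, and consider the $2k$ nulls with the largest $|U_j(\D_0^r)|$. Call $r$ {\it bad} if more than $k$ of them have $D_{jr}\ge\delta/3$. This set of nulls is determined by $\D_0^r$. So Markov's inequality and (\ref{sum}) show that $\cE$ occurs together with some bad $r$ with probability at most $C\varepsilon$.

If $r$ is not bad and $\cB_t$ contains $2k$ nulls, then $k$ nulls have $|U_j|>t-\delta/3$. This forces $t^\circ>t-\delta/3$. Thus, on $\cE$ and with no bad $r$,
\begin{equation}\label{size}
|\cB_t|\le p_1+2k\le(2A+3)p_1\quad\mbox{for all $r$ and all $t\in\cT_r$ with }t\ge t^*+\delta/3.
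\end{equation}
If $p_0<2k$, then (\ref{size}) is trivial and we call no $r$ bad.

\medskip\noindent{\it The signals.} Call $j\in\I_1$ {\it lost} if, for some $r$ and $t\in\cT_r$, we have $|U_j|\ge t+\delta/3$ but $j\notin\cC_t$. Put $\tau=\sqrt n|\theta_j|$ and $Z=n^{-1/2}\sum_iY_{ij}$. The event $|Z|>\omega/16$ has probability at most $256/\omega^2$. On $\cE\cap\{|Z|\le\omega/16\}$,
\[
Q_j^2\ge\sum_iY_{ij}^2-Z^2\ge n/16,\qquad |U_j|\le4\tau+\omega/4.
\]
Hence $|U_j|\ge r$ requires $r\le8\tau$, and only these $r$ need be considered.

For such an $r$, the variable $\zeta=S_1-\gamma_rS_j$ has mean zero and variance at most $n\gamma_r$. So $|\zeta|>\delta\sqrt n/24$ has probability at most $576\gamma_r/\delta^2$. Otherwise, since $S_0=(1-\gamma_r)S_j-\zeta$ and $Q_0\le Q_j$, every $t\in\cT_r$ with $|U_j|\ge t+\delta/3$ satisfies
\[
|U_0|\ge(1-\gamma_r)(t+\delta/3)-\delta/6\ge t.
\]
Also, by Chebyshev's inequality, $S_0$ and all $K_r$ block sums have the sign of $\theta_j$, except with probability at most
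\[
(K_r+1)/(m_r\theta_j^2)\le(K_r+1)r^{4/3}/\tau^2\le64(K_r+1)r^{-2/3}.
\]
Summing over $r$ with (\ref{sum}) gives $\Pr(\cE\cap\{j\mbox{ is lost}\})\le C\varepsilon$.

\medskip\noindent{\it Conclusion.} Suppose that $\cE$ occurs, no $r$ is bad and $G$ is not empty. Let $\Lambda$ be the set of lost signals. Let $t$ be the smallest point of $\cT_2\cup\cT_4\cup\cdots$ with $t\ge t^*+\delta/3$. The spacing of the grid there is at most $2/\omega$, so $t\le t^*+2\delta/3\le\sqrt n$. Hence $t\in\cT_r$ for one of our $r$, and $\cC_t\supset G\setminus\Lambda$.

If $|G\setminus\Lambda|\ge(2A+3)p_1/r$, then (\ref{size}) shows that $\cC_t$ passes Step 3, so $G\setminus\cR\subset\Lambda$. Otherwise $|G|\le|\Lambda|+(2A+3)p_1/r$. In both cases
\[
|G\setminus\cR|\le|\Lambda|+2(2A+3)p_1/\omega.
\]
Take expectations, using $|G\setminus\cR|\le p_1$ on the exceptional events. \qed

\noindent{\bf Proof of Corollary \ref{coro1}.} (i) We may assume $\delta\le1$. Take $A=1\vee\{\alpha'/(1-\alpha')\}$ and $\omega=\omega_n$. Every $t$ in the supremum has $t\ge t^*$, and Theorem \ref{thm2}(ii) applies.

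(ii) Decreasing $\omega_n$ only enlarges the supremum, so assume $\omega_n=o(\sqrt n)$. By Lemma \ref{lem1}(b), with probability tending to one, $t^*\le t_n=2(\omega_n\vee\sqrt{2\log p})=o(\sqrt n)$. By Lemma \ref{lem1}(c), a signal with $\sqrt n|\theta_j|\ge2(t_n+1)$ has $|U_j|\ge t_n+1$ with probability tending to one. For the other signals, $\theta_j\to0$ and $Q_j^2/n=1+\theta_j^2+O_p(n^{-1/2})$ uniformly. Hence
\[
U_j=(1+\theta_j^2)^{-1/2}\Big(\sqrt n\theta_j+n^{-1/2}\sum_iY_{ij}\Big)+o_p(1).
\]
The central limit theorem now gives $\Pr(t\le|U_j|<t+\delta)\le\delta+o(1)$, uniformly over $j\in\I_1$ and $t\le t_n$. Since $t^*$ is independent of the alternatives, $\E\{\TPP(t^*)-\TPP(t^*+\delta)\}\le\delta+o(1)$. Apply Theorem \ref{thm2}(ii) and let $\delta\downarrow0$.

(iii) Take $A=\delta=1$ and $\omega=(1+\epsilon/3)\sqrt{2\log(p/p_1)}$. By Lemma \ref{lem1}(b), the expected number of nulls with $|U_j|\ge\omega$ is $o(p_1)$. So $t^*=\omega$ with probability tending to one. Lemma \ref{lem1}(c) gives $|G|/p_1\to1$ in probability, and Theorem \ref{thm2}(ii) applies. \qed

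\noindent{\bf Proof of Theorem \ref{thm3}.} Put $x_j=\kappa_jt^{3/2}/\sqrt N$. Apply Lemmas \ref{lem2} and \ref{lem3} with $y=3\sqrt{2\log p}$. Uniformly over $j\in\I_0$ and $0\le t\le2\log p$,
\begin{equation}\label{tails}
\begin{aligned}
\Pr(W_j\ge t)&\sim q(t)\cosh(2x_j/3),&\qquad \Pr(W_j\le-t)&\sim q(t),\\
\Pr(\tilde W_j\ge t)&\sim q(t)\cosh(2x_j/3),&\qquad \Pr(\tilde W_j\le-t)&\sim q(t)\cosh(x_j).
\end{aligned}
\end{equation}
Write $V(t)=\#\{j\in\I_0:W_j\ge t\}$.

(i) Let $|Y_j|\le B$, and give each alternative the mean $2B$. Then $W_j\ge N/2>2\log p$ for all $j\in\I_1$. Moreover, $L\le t$ implies $\FDP\ge V(t)/\{V(t)+p_1\}$.

If $c<\infty$, put $\Gamma=\cosh(2\kappa c^{3/2}/3)$ and $p_1=\lceil\log p\rceil$. Fix $\lambda>0$ with $\lambda/(1+\lambda\Gamma)<\alpha$, and define $t$ by $p_0q(t)=\lambda p_1$. Then $t\sim\log p$. By (\ref{tails}) and Chebyshev's inequality, $R_-(t)/p_1\to\lambda$ and $V(t)/p_1\to\lambda\Gamma$ in probability. So $L\le t$ with probability tending to one, and $\liminf\FDR\ge\lambda\Gamma/(1+\lambda\Gamma)$. The supremum over the admissible $\lambda$ is $\min(1,\alpha\Gamma)$.

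If $c=\infty$, let
\[
b_n=\min\big[\log p,\ \cosh^{1/3}\{\kappa(\log p)^{3/2}/(3\sqrt N)\}\big]\to\infty,
\]
and put $p_1=\lceil b_n\rceil$. Define $t$ by $p_0q(t)=1/b_n$, so that again $t\sim\log p$. Then $\E R_-(t)\to0$ and $\E V(t)\ge\{1-o(1)\}b_n^2$. With probability tending to one, $R_-(t)=0$, and then both procedures have $L\le t$. Since $V(t)/p_1\to\infty$ in probability, both have $\FDR\to1$.

(ii) Each of the $\beta_p$ strong signals has $\min(W_j,\tilde W_j)\ge2\log p$ with probability tending to one, uniformly in $j$. Hence, uniformly for $0\le t\le2\log p$, the alternatives contribute $\beta_p+o_p(\beta_p)$ to each of $R_+$ and $\tilde R_+$. They contribute $o_p(\beta_p)$ to each of $R_-$ and $\tilde R_-$. From (\ref{ref}), $F(t)=0$ if $R_-=0$, and otherwise
\begin{equation}\label{F}
F(t)=\frac{5R_-+4(R_+-\tilde R_++\tilde R_-)}{9(R_+\vee1)}.
\end{equation}
For $t\le2\log p$ we have $\max_j\cosh x_j=p^{o(1)}$. By (\ref{tails}), the expected null contribution to each count at $t=2\log p$ tends to zero. So $F(2\log p)=o_p(1)$. Consequently $L\le2\log p$ with probability tending to one, and at least $\{1-o_p(1)\}\beta_p$ hypotheses are rejected.

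Define $t_1\le\log p$ by $p_0q(t_1)=\beta_p^{1/2}$. On $\{L\ge t_1\}$,
\[
V(L)\le V(t_1)=O_p(\beta_p^{1/2}p^{o(1)})=o_p(\beta_p),
\]
so that $\FDP=o_p(1)$ there.

On $[0,t_1]$, the null part of each of the four counts is uniformly $1+o_p(1)$ times the sum over $\I_0$ of the corresponding right side of (\ref{tails}). To see this, take a grid of mesh $1/\log p$. It has $O(\log^2p)$ points, and the sums are at least $\beta_p^{1/2}\ge p^{\eta/2}$. Chebyshev's inequality and a union bound therefore give the claim on the grid. The counts are monotone, and the sums change by a factor $1+o(1)$ between neighbouring points, so the claim holds on the whole interval. In particular, $R_-\ge1$ on $[0,t_1]$ with probability tending to one.

Put
\[
h(t)=q(t)\sum_{j\in\I_0}\cosh(2x_j/3),\qquad \tilde h(t)=q(t)\sum_{j\in\I_0}\frac{5+4\cosh x_j}9.
\]
Comparing power series shows that $5+4\cosh x\ge9\cosh(2x/3)$, so $\tilde h\ge h$. By (\ref{F}), uniformly on $[0,t_1]$,
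\[
F(t)=\frac{\{1+o_p(1)\}\tilde h(t)+o_p(\beta_p)}{\{1+o_p(1)\}\{h(t)+\beta_p\}}\ge\frac{h(t)}{h(t)+\beta_p}-o_p(1).
\]
Likewise $V(t)/R_+(t)=h(t)/\{h(t)+\beta_p\}+o_p(1)$ uniformly. There are points $t\ge L$ arbitrarily close to $L$ with $F(t)\le\alpha$, and $h$ is continuous. Hence $\FDP\le\alpha+o_p(1)$ on $\{L<t_1\}$ as well. The claim for the FDR follows because $\FDP\le1$. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Abraham, K., Castillo, I. and Roquain, E. (2024). Sharp multiple testing boundary for sparse sequences. {\it Ann. Statist.} 52, 1564--1591.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. {\it Ann. Math. Statist.} 27, 1115--1122.

Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. {\it Ann. Statist.} 43, 2055--2085.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. {\it J. R. Stat. Soc. B} 57, 289--300.

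Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. {\it Ann. Statist.} 29, 1165--1188.

Dai, C., Lin, B., Xing, X. and Liu, J. S. (2023). False discovery rate control via data splitting. {\it J. Amer. Statist. Assoc.} 118, 2503--2520.

Delaigle, A., Hall, P. and Jin, J. (2011). Robustness and accuracy of methods for high dimensional data analysis based on Student's $t$-statistic. {\it J. R. Stat. Soc. B} 73, 283--301.

Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Du, L., Guo, X., Sun, W. and Zou, C. (2023). False discovery rate control under general dependence by symmetrized data aggregation. {\it J. Amer. Statist. Assoc.} 118, 607--621.

Fan, J., Hall, P. and Yao, Q. (2007). To how many simultaneous hypothesis tests can normal, Student's $t$ or bootstrap calibration be applied? {\it J. Amer. Statist. Assoc.} 102, 1282--1288.

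Korolev, V. and Shevtsova, I. (2012). An improvement of the Berry--Esseen inequality with applications to Poisson and mixed Poisson random sums. {\it Scand. Actuar. J.} 2012, 81--105.

Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. {\it Ann. Statist.} 42, 2003--2025.

Loper, J. and Regier, J. (2024). Model-free error assessment for breadth-first studies, with applications to cell-perturbation experiments. arXiv:2208.01745.

Ren, Z. and Barber, R. F. (2024). Derandomised knockoffs: leveraging e-values for false discovery rate control. {\it J. R. Stat. Soc. B} 86, 122--154.

Saulis, L. and Statulevi\v{c}ius, V. A. (1991). {\it Limit Theorems for Large Deviations}. Kluwer, Dordrecht.

Shao, Q.-M. (1997). Self-normalized large deviations. {\it Ann. Probab.} 25, 285--328.

Wang, Q. (2005). Limit theorems for self-normalized large deviation. {\it Electron. J. Probab.} 10, 1260--1285.

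Wasserman, L. and Roeder, K. (2009). High-dimensional variable selection. {\it Ann. Statist.} 37, 2178--2201.

Zhang, X. (2026). Mirror and knockoff+ thresholds under dependence. arXiv:2607.17084.

Zou, C., Ren, H., Guo, X. and Li, R. (2020). A new procedure for controlling false discovery rate in large-scale $t$-tests. arXiv:2002.12548.

\endgroup
\end{document}
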